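\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title[Best constants for cyclotomic heights]{On the best constants in bounds for the height of cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_n$ be the height of $\Phi_n$, where $n=p_1\ldots p_k$ with odd primes $p_1<\ldots<p_k$, and let $M_k$ be the bound of Bateman, Pomerance and Vaughan. We prove that $A_n\le C_0^{2^k}M_k\exp(O(\log^2k+2^k/p_1^2))$ with an explicit $C_0=0.7262\ldots$. As $p_1\to\infty$ this is best possible up to the factor $\exp(O(\log^2k))$. The best constant valid for all primes also exists, and lies strictly between $C_0$ and $3/4$.

We also replace $M_k$ by a smaller product which detects clusters of prime factors. Consequently the best constant in $A_n\le\delta_k\varphi(n)^{2^{k-1}/k-1}$ satisfies $-\log\delta_k\sim2^{k-1}\log k$.
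\end{abstract}

\maketitle

\section{Introduction}

For the cyclotomic polynomial $\Phi_n(z)=\sum_ma_n(m)z^m$ put
$$A_n=\max_m|a_n(m)|\quad\text{and}\quad L_n=\max_{|z|=1}|\Phi_n(z)|.$$
The height $A_n$ depends only on the odd primes dividing $n$, so we always take $n=p_1\ldots p_k$ with $2<p_1<\ldots<p_k$. Clearly $L_n\le nA_n$. All implied constants below are absolute.

P. T. Bateman, C. Pomerance and R. C. Vaughan \cite{BPV} showed that
$$A_n\le M_k=\prod_{i=1}^{k-2}p_i^{2^{k-i-1}-1}\le n^{2^{k-1}/k-1}.$$
The room for improvement at a given order $k$ is measured by
$$\epsilon_k=\sup_n\frac{A_n}{M_k},\qquad \mathcal B_k=\limsup_{p_1\to\infty}\frac{A_n}{M_k},\qquad \delta_k=\sup_n\frac{A_n}{\varphi(n)^{2^{k-1}/k-1}}.$$

B. Bzd\c{e}ga \cite{B1} proved that $\delta_k\le\epsilon_k\le(C+o(1))^{2^k}$ with $C\approx0.953$. The Corrected Beiter Conjecture, established in \cite{JM}, lowers his constant to about $0.946$. For large primes he later obtained
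$$(c+o(1))^{2^k}\le\mathcal B_k\le(0.859125+o(1))^{2^k},\qquad c\approx0.71$$
(see \cite{B2} for the lower bound and \cite{B3} for the upper one). In \cite{B2} he also proposed the following.

\begin{conjecture}\label{con}
The numbers $(\limsup_{\omega(n)=k}A_n/M_k)^{2^{-k}}$ converge as $k\to\infty$.
\end{conjecture}

We find the best constant for large primes and determine $\log\mathcal B_k$ to within $O(\log^2k)$. We also prove the conjecture, with a different limit, and show that $\delta_k$ is smaller than any bound of the shape $C^{2^k}$ for large $k$. Let
$$\sigma=\prod_{j\ge1}j^{2^{-j}}=1.66168\ldots,\qquad C_0=\Big(\frac2{\pi\sigma}\Big)^{1/3}=0.7262\ldots.$$
In the four theorems below $k\ge3$.

\begin{theorem}\label{main}
For every $n$ we have
$$A_n\le C_0^{2^k}M_k\exp\big(O(\log^2k+2^k/p_1^2)\big).$$
Moreover, $\sqrt k\ll\mathcal B_k/C_0^{2^k}\le\exp(O(\log^2k))$.
\end{theorem}

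\begin{theorem}\label{all}
There is a constant $C_*$ with $C_0<C_*<3/4$ such that
$$\log\epsilon_k=2^k\log C_*+O(k^2\log k).$$
Conjecture \ref{con} holds, and the limit is $C_*$.
\end{theorem}

\begin{theorem}\label{star}
Let $M_k^*$ be obtained from $M_k$ by replacing each $p_i$ with $p_i^*=\min_{i\le h\le k}p_h/h$. Then $A_n\le e^{O(2^k)}M_k^*$.
\end{theorem}

\begin{theorem}\label{phi}
There are constants $c_1,c_2>0$ such that
$$\Big(\frac{c_1}{k\log k}\Big)^{2^{k-1}}\le\delta_k\le\Big(\frac{c_2}k\Big)^{2^{k-1}}.$$
\end{theorem}

The proof of Theorem \ref{main} also gives an exact result for every order:
\begin{equation}\label{circle}
\limsup_{p_1\to\infty}\frac{L_n}{nM_k}=b_k:=g_k\prod_{j=1}^{k-2}g_j^{2^{k-2-j}},\qquad g_j=\frac{\pi^{1-j}}{\Gamma(\frac{j+1}2)^2}.
\end{equation}
The cases $b_2=4/\pi^2$ and $b_3=1/\pi^2$ are in \cite{B3}.

Several starting points are due to Bzd\c{e}ga. Identity (\ref{rec}) is the factorization of \cite{B1} read on the unit circle. The coordinates $u_i$ come from \cite{B3}. The way of adjoining a large prime in Lemma \ref{constr} and Theorem \ref{all} develops that of \cite{B2}. The small error in Theorem \ref{main} comes from two further ideas: $\Phi_n$ has very few nearly extremal peaks (Lemma \ref{rigid}), and one can pass from the circle to the coefficients with a polynomial loss (Lemma \ref{transfer}). Theorem \ref{star} uses a random ordering of the primes.

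\section{Preliminaries}

Let $s(y)=|\sin\pi y|$ and $e(y)=e^{2\pi iy}$, and let $\|y\|$ be the distance from $y$ to $\mathbb Z$. Put $p_0=n_0=1$, $n_j=p_1\ldots p_j$ and $p_S=\prod_{i\in S}p_i$. Define $G_0=s$ and
$$G_j(y)=|\Phi_{n_j}(e(y/n_j))|=\prod_{S\subset\{1,\ldots,j\}}s(y/p_S)^{(-1)^{|S|}}\qquad(j\ge1).$$
This function has period $n_j$ and vanishes at the integers coprime to $n_j$. Let
$$\Lambda_j=\max_yG_j(y),\qquad Q_j=\sum_{N\bmod n_j}G_j(N+t)^2.$$
For $j\ge1$ the sum does not depend on $t$, by Parseval's identity. Grouping the sets $S$ by their largest element, or by their two largest elements, gives
\begin{equation}\label{rec}
G_j(y)=\frac{s(y)}{\prod_{i=1}^jG_{i-1}(y/p_i)}=\frac{s(y)}{\prod_{i=1}^js(y/p_i)}\prod_{1\le h<i\le j}G_{h-1}\Big(\frac y{p_hp_i}\Big).
\end{equation}

For a positive sequence $\beta$ put $\Pi_j(\beta)=\prod_{i=1}^{j-2}\beta_i^{j-1-i}$. For $j\ge2$ we have $\Pi_{j+1}\Pi_{j-1}=\Pi_j^2\beta_{j-1}$ and $M_{j+1}=n_{j-1}M_j^2$. Hence, if $\beta_j=\gamma_jn_j\Pi_j(\beta)$ for all $j$, then by induction
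\begin{equation}\label{solve}
\beta_j=n_jM_j\,\gamma_j\prod_{i=1}^{j-2}\gamma_i^{2^{j-2-i}}.
\end{equation}
We also note the monomial identities
\begin{equation}\label{mon}
\prod_{i=1}^{j-2}(n_iM_i)^{j-1-i}=M_j,\qquad p_{j-1}p_j\prod_{i=1}^{j-2}(n_iM_i)^2=n_jM_j.
\end{equation}

With $a=(j+1)/2$, the reflection and product formulas for $\Gamma$ give
\begin{equation}\label{gamma}
\frac{s(\tau-a)}{\prod_{i=1}^j\pi|\tau+i-a|}=\frac{\pi^{1-j}}{\Gamma(a+\tau)\Gamma(a-\tau)}=g_j\prod_{l\ge0}\Big(1-\frac{\tau^2}{(a+l)^2}\Big)
\end{equation}
for $|\tau|<a$. From $\Gamma(x+1)=x\Gamma(x)$ we get $\sum_{j\ge1}2^{-j}\log\Gamma(\frac{j+1}2)=\frac13\log(\sqrt\pi\sigma^2/4)$. Also $b_{j+1}/b_j^2=g_{j+1}g_{j-1}/g_j^2=e^{O(1/j)}$ for $j\ge2$. Therefore
\begin{equation}\label{bk}
\frac14\sum_{j\ge1}2^{-j}\log g_j=\log C_0,\qquad b_j=C_0^{2^j}e^{O(1/j)}.
\end{equation}

We call $\beta$ a \emph{majorant} if $\beta_0=1$ and $\beta_j\ge\Lambda_j$ for $j\le k$. We then write $H_j=G_j/\beta_j\le1$. For $y\notin\mathbb Z$ define $N_i$ and $u_i$ by
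$$y=N_i+u_i,\qquad N_i\in p_i\mathbb Z,\qquad -p_i/2\le u_i<p_i/2.$$
The index $i$ is \emph{regular} if $(N_i,n_{i-1})=1$. Different regular indices have different $N_i$, and so different $u_i$.

\begin{lemma}\label{tool}
Let $\beta$ be a majorant, $j\ge1$ and $y\notin\mathbb Z$. Put $\omega_i=\min(1,j/|u_i|)$ for regular $i$ and $\omega_i=\min(1,2j/p_i)$ otherwise. Then
$$G_j(y)\le\min\big(1,g_je^{j^3/p_1^2}\big)\,n_j\Pi_j(\beta)\prod_{i=1}^j\omega_i\sideset{}{'}\prod_{1\le h<i\le j}H_{h-1}\Big(\frac y{p_hp_i}\Big),$$
where the dash means that one pair $(h,i)$ is omitted for each irregular $i$.
\end{lemma}

In both cases $\omega_i\le\min(1,j/|u_i|)$. The $u_i$ determine $y$ modulo $n_j$, and
\begin{equation}\label{5j}
\sum_{u\in t+\mathbb Z}\min(1,j/|u|)^2\le5j.
\end{equation}
So Lemma \ref{tool} implies
\begin{equation}\label{crude}
Q_j\le(5j)^j\Big(\min\big(1,g_je^{j^3/p_1^2}\big)\,n_j\Pi_j(\beta)\Big)^2.
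\end{equation}
It also shows, by induction, that the recursion
\begin{equation}\label{beta}
\beta_j=g_je^{j^3/p_1^2}n_j\Pi_j(\beta)
\end{equation}
defines a majorant. For this majorant the factor $(5j)^j$ can be greatly reduced.

\begin{lemma}\label{rigid}
If $\beta$ is given by (\ref{beta}) and $p_1\ge5j$, then $Q_j\le\beta_j^2e^{O(\log^22j)}$.
\end{lemma}

\begin{lemma}\label{transfer}
Let $\beta$ be a majorant and $Y\ge1$. Suppose that for $1\le j\le k$
$$Q_j\le Y\beta_j^2\quad\text{and}\quad p_{j-1}p_j\prod_{i=1}^{j-2}\beta_i^2\le Y\beta_j.$$
Then $nA_n\ll(kY)^5\beta_k$.
\end{lemma}

Below, a star means that every $p_i$ is replaced by $p_i^*$.

\begin{lemma}\label{cluster}
We have $L_n\le e^{O(2^k)}n^*M_k^*$.
\end{lemma}

These four lemmas are proved in the next section. For Lemma \ref{transfer} we need an approximation to the fractional part.

\begin{lemma}\label{saw}
Let $\mathcal R\subset\mathbb Z^d$ be a box whose first side has $m$ points. Let $\mathcal R'$ be its subset defined by a congruence $h_1+l_2h_2+\ldots+l_dh_d\equiv l_0\pmod m$. For every real affine function $\lambda$ and every integer $T\ge1$ there is a continuous $\phi:\mathbb R/\mathbb Z\to[0,1]$ with $\sum_a|\hat\phi(a)|\ll T$ such that $\phi(\lambda(h))=\{\lambda(h)\}$ for all but at most $(2T+1)^d2^{-T}|\mathcal R|/m$ points $h\in\mathcal R'$.
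\end{lemma}

\begin{proof}
Fix a smooth $\chi\ge0$ supported in $[1/2,2]$ with $\sum_{i\in\mathbb Z}\chi(2^ix)=1$ for $x>0$. The functions $\phi_i(x)=\{x\}\chi(2^i\|x\|)$, $i\ge1$, add up to $\{x\}$, and
$$\sum_a|\hat\phi_i(a)|\ll2^{i/2}\|\phi_i\|_2+2^{-i/2}\|\phi_i'\|_2\ll1.$$
Let $\theta_1$ be the largest nonzero value of $\|\lambda\|$ on $\mathcal R'$, and $\theta_{i+1}$ the largest nonzero value not exceeding $\theta_i/10$. Stop at $\theta_T$, or earlier if no value remains. Let $\phi$ be the sum of the $O(T)$ functions $\phi_l$ which are nonzero at some $x$ with $\|x\|\in\bigcup_i[\theta_i/10,\theta_i]$. If we stopped early, there are no exceptional points. Otherwise they lie in $E=\{h\in\mathcal R':0<\|\lambda(h)\|\le\theta_T/10\}$.

Suppose $h^{(0)}\in E$, and let $\theta_i$ be attained at $h^{(i)}$. We claim that the $2^T$ sets
$$E+\sum_{i\in J}(h^{(i)}-h^{(0)}),\qquad J\subset\{1,\ldots,T\},$$
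are disjoint. If two of them meet and $i$ is the least index at which their sets $J$ differ, then applying $\lambda$ gives $0.9\theta_i\le1.1\sum_{l>i}\theta_l+0.2\theta_T<0.4\theta_i$, which is false. All these sets satisfy the congruence and lie in a box with sides $2T+1$ times those of $\mathcal R$. Hence $2^T|E|\le(2T+1)^d|\mathcal R|/m$.
\end{proof}

The explicit lower bounds come from a construction which serves all orders $j\le k$ at once. For an odd prime $p$ let $a_1=0$, let $a_2<a_3<\ldots$ be the positive integers not divisible by $p$, and define the continuous function
$$w_j(t)=\cos^{j-1}\Big(\frac\pi{2p}\Big)\frac{s(t)}{p\,s(t/p)}\prod_{i=2}^j\frac1{\pi|t-a_i|}.$$

\begin{lemma}\label{constr}
For all $p$, $k$ and $\eta>0$ there are primes $p=p_1<\ldots<p_k$ and an integer $N$ such that
$$G_j(N+t)\ge(1-\eta)w_j(t)\,n_j\Pi_j(\Lambda)\qquad(1\le j\le k,\ 0\le t\le k).$$
\end{lemma}

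\begin{proof}
Let $(B,n_{h-1})=1$. As $B'$ runs over the lifts of $B$ modulo $n_h$, the points $B'/p_h$ are equally spaced modulo $n_{h-1}$, and only one lift is divisible by $p_h$. So, if $p_h$ is large in terms of $n_{h-1}$ and $\eta'>0$, some lift coprime to $n_h$ satisfies
\begin{equation}\label{lift}
G_{h-1}(B'/p_h)\ge(1-\eta')\Lambda_{h-1}.
\end{equation}

Choose the primes in turn, each large in terms of the previous ones. Given $p_1,\ldots,p_{i-1}$, lift the class $(p-1)/2$ modulo $p$ to a reduced class $B$ modulo $n_{i-1}$ satisfying (\ref{lift}) for $2\le h<i$. Note that $G_0(B/p_1)=\cos(\pi/2p)$. By Dirichlet's theorem we may take $p_i$ with $p_iB\equiv a_i-a_h\pmod{p_h}$ for all $h<i$.

Finally let $N\equiv-a_i\pmod{p_i}$ for all $i$. Then
$$(N+t)/p_i\equiv B+(t-a_i)/p_i\pmod{n_{i-1}}.$$
Thus $G_{h-1}((N+t)/p_hp_i)$ is as close to $G_{h-1}(B/p_h)$ as we please, and $s((N+t)/p_i)\le\pi|t-a_i|/p_i$. For small $\eta'$ the lemma follows from (\ref{rec}).
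\end{proof}

\section{Proof of Lemmas \ref{tool}, \ref{rigid}, \ref{transfer} and \ref{cluster}}

\begin{proof}[Proof of Lemma \ref{tool}]
Let $i$ be irregular and let $h<i$ be least with $p_h\mid N_i$. Then $N_i/p_hp_i$ is a zero of $G_{h-1}$. By Bernstein's inequality $G_{h-1}$ has Lipschitz constant at most $\pi\Lambda_{h-1}$, so
$$H_{h-1}(y/p_hp_i)\le\pi|u_i|/p_hp_i\le2|u_i|/p_i\le s(y/p_i).$$
Cancelling these factors in (\ref{rec}), we obtain
\begin{equation}\label{cancel}
\frac{G_j(y)}{n_j\Pi_j(\beta)}\le s(y)\prod_{i\text{ reg.}}\psi_{p_i}(u_i)\prod_{i\text{ irreg.}}\frac1{p_i}\ \sideset{}{'}\prod_{h<i}H_{h-1}\Big(\frac y{p_hp_i}\Big),
\end{equation}
where $1/\psi_p(u)=p\,s(\min(|u|/p,1/2))$. The function $\psi_p$ is nonincreasing in $|u|$ and is at least $1/p$. Moreover
\begin{equation}\label{psi}
1\le\pi|u|\psi_p(u)\le\exp(\kappa u^2/p^2),\qquad\kappa=\pi^2/(2e)<1.82,
\end{equation}
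because $x^{-2}\log(x/\sin x)$ increases on $(0,\pi/2]$ and $x^{-2}\log x\le1/(2e)$.

Label the $j$ points of $(y+\mathbb Z)\cap[-j/2,j/2)$ as $v_1,\ldots,v_j$, in such a way that $v_i=u_i$ whenever $i$ is regular and $u_i$ is one of these points. We have $\psi_{p_i}(v_i)\ge1/(2j)$ and $\psi_{p_i}(u_i)\le1/(2|u_i|)$. Therefore the factor $\psi_{p_i}(u_i)$ or $1/p_i$ in (\ref{cancel}) is at most $\omega_i\psi_{p_i}(v_i)$.

It remains to bound $W=s(y)\prod_i\psi_{p_i}(v_i)$. The point nearest to $0$ has $s(y)\psi_{p_i}(v_i)\le1$, and the others have $\psi_{p_i}(v_i)\le1$. So $W\le1$. Up to order, the $v_i$ are the numbers $\tau+i-(j+1)/2$ with some $|\tau|\le1/2$. By (\ref{gamma}) and (\ref{psi}),
\begin{equation}\label{W}
W\le g_j\exp\Big(\kappa\sum_{i=1}^j\frac{v_i^2}{p_i^2}-\frac{2\tau^2}{j+1}\Big)\le g_je^{j^3/p_1^2},
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
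By (\ref{crude}) we may assume that $j$ is large. For $i\le j$ and $q\ge2$ put
$$\nu_i(q)=\sup_{t\notin\mathbb Z}\sum_{N\bmod n_i}H_i(N+t)^q.$$
We have to bound $\nu_j(2)$. We first raise the exponent, and then count the points which survive.

Let $5\le i\le j$. Lemma \ref{tool}, applied to $G_i$, omits at most one of the pairs $(h,i)$ with $i-3\le h\le i-1$. Keeping two of them, we get
$$H_i(y)^q\le\sum_{h=i-3}^{i-1}H_{h-1}\Big(\frac y{p_hp_i}\Big)^{2q}\prod_{l=h}^i\min(1,j/|u_l|)^2.$$
If $y=N+t$ and $u_h,\ldots,u_i$ are fixed, then $y/p_hp_i$ runs once through a translate of $\mathbb Z/n_{h-1}\mathbb Z$. So by (\ref{5j})
$$\nu_i(q)\le3(5j)^4\max_{i-4\le l\le i-2}\nu_l(2q).$$
After $\lceil5\log_2j\rceil$ steps we have $\nu_j(2)\le e^{O(\log^2j)}\nu_i(q)$ for some $j/2\le i\le j$ and $q\ge2j^5$. It suffices to show that $\nu_i(q)\ll j^2$.

Let $\eta=j^{-3}$. By (\ref{crude}), the points with $H_i(y)<e^{-\eta}$ contribute at most $e^{-(q-2)\eta}(5j)^j\le1$. Suppose that $H_i(y)\ge e^{-\eta}$. In Lemma \ref{tool} every $\omega_l$ then exceeds $1/2$. Hence all indices are regular, $|u_l|\le2j$, $u_1\ne u_2$, and
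$$G_1(y/p_2p_l)\ge e^{-\eta}p_1\qquad(3\le l\le i).$$
For $|v|\le p_1/2$ we have $G_1(v)\le p_1/(2|v|)$ and $G_1(v)=|\sum_{|m|<p_1/2}\cos(2\pi mv/p_1)|$. It follows that $y/p_2p_l\equiv v\pmod{p_1}$ with $v\ll\sqrt\eta$. Write
$$vp_2p_l=u_2+ap_2=u_l+bp_l,\qquad a,b\in\mathbb Z,$$
and put $d=u_l-u_2$. Then
$$ap_2-bp_l=d,\qquad ap_2\equiv u_1-u_2\pmod{p_1},\qquad|b|\le|v|p_2+2j/p_l.$$

Take a second such point $y'$ with the same $u_1,u_2$, and let $a',b',d'$ be its integers. The integer $\Delta=ab'-a'b$ satisfies
$$|\Delta|=|db'-d'b|/p_2\le O(j\sqrt\eta)+16j^2/p_1^2<1.$$
Thus $da'-d'a=p_l\Delta=0$. Multiplying by $p_2$ gives
$$(u_l-u_l')(u_1-u_2)\equiv0\pmod{p_1}.$$
Both factors are integers of size at most $4j<p_1$, so $u_l=u_l'$. This holds for every $l$. Hence $u_1$ and $u_2$ determine $y$ modulo $n_i$, and for each $t$ there are at most $(4j+1)^2$ such points.
\end{proof}

\begin{proof}[Proof of Lemma \ref{transfer}]
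Let $K=2+\max_{1\le j\le k}n_jA_{n_j}/\beta_j$. For $j\le2$ we have $n_jA_{n_j}=n_j\le Y\beta_j$. For $j\ge3$ put $m=n_{j-2}$, $q=p_{j-1}$ and $r=p_j$. Then
$$\Phi_{n_j}(z)=\frac{\Phi_m(z)\Phi_m(z^{qr})\Psi(z^q)\Psi(z^r)}{(1-z^{mq})(1-z^{mr})},\qquad\Psi(z)=\frac{z^m-1}{\Phi_m(z)}=\prod_{i=0}^{j-3}\Phi_{n_i}(z^{m/n_{i+1}}).$$
Write the numerator as $\prod_{\mu=1}^df_\mu(z^{l_\mu})$, where $d=2j-2$, $f_1=f_2=\Phi_m$, $l_1=1$, $l_2=qr$, and each $\Phi_{n_i}$ with $0\le i\le j-2$ occurs twice among the $f_\mu$.

Let $c(h)$ be the product of the $h_\mu$-th coefficients of the $f_\mu$. It is supported on a box $\mathcal R$ with a side of $n_i$ points for each copy of $\Phi_{n_i}$, $i\ge1$, and of $2$ points for each copy of $\Phi_1$. By the definition of $K$,
\begin{equation}\label{ch}
|\mathcal R|\max_h|c(h)|\le4K^d\prod_{i=1}^{j-2}\beta_i^2.
\end{equation}
For $0\le l_0<n_j$ put $X(h)=l_0-\sum_\mu l_\mu h_\mu$. Then
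\begin{equation}\label{coef}
a_{n_j}(l_0)=\sum_{h\in\mathcal R,\ m\mid X(h)}c(h)\rho(X(h)/m),
\end{equation}
where $\rho(x)$ counts the representations $x=aq+br$ with integers $a,b\ge0$.

Let $q\bar q\equiv1\pmod r$, $r\bar r\equiv1\pmod q$ and $Z>2\max|X|$. For integers $x<qr$ with $|x|<Z/2$ we have
$$\rho(x)=\Big(\frac12+\Big\{\frac xZ+\frac12\Big\}-\Big\{\frac xZ\Big\}\Big)\Big(1+\Big\{\frac x{qr}\Big\}-\Big\{\frac{\bar qx}r\Big\}-\Big\{\frac{\bar rx}q\Big\}\Big).$$
Indeed, the first factor is the indicator of $x\ge0$, and for $0\le x<qr$ the second is Popoviciu's formula for $\rho(x)$ (see \cite[Chapter 1]{BR}).

Choose $T\ll k\log(kK)$ with $K^d(2T+1)^d\le2^T$. In (\ref{coef}) replace the five fractional parts by the functions from Lemma \ref{saw}. By (\ref{ch}) the error is $O(m^{-1}\prod_{i=1}^{j-2}\beta_i^2)$. Expand the new functions in Fourier series. We get a linear combination, with coefficients of total size $O(T^2)$, of the sums
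$$\sum_{m\mid X(h)}c(h)e\Big(\frac{\xi X(h)}m\Big)=\frac1m\sum_{N\bmod m}e\Big(\frac{l_0(N+\xi)}m\Big)\prod_{\mu=1}^df_\mu\Big(e\Big(-\frac{l_\mu(N+\xi)}m\Big)\Big)$$
with real $\xi$. Apply the Cauchy--Schwarz inequality to $f_1$ and $f_2$, using $(qr,m)=1$, and bound the other factors by their maxima. Each sum has modulus at most $4m^{-1}Q_{j-2}\prod_{i=1}^{j-3}\beta_i^2$. Therefore
$$n_jA_{n_j}\ll T^2Yqr\prod_{i=1}^{j-2}\beta_i^2\le T^2Y^2\beta_j.$$
Taking the maximum over $j$ gives $K\ll k^2Y^2\log^2(kK)$, whence $K\ll(kY)^5$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cluster}]
It suffices to bound $G_k(y)$ for irrational $y$. Let $N_S$ be the integer nearest to $y/p_S$. Call $S$ odd or even according to the parity of $|S|$.

Fix any linear ordering of $\{1,\ldots,k\}$. Let $S$ be odd, with first element $i$. We say that $S$ is \emph{blocked} if $p_l\mid N_S$ for some $l$ preceding $i$. In that case put $F(S)=2/p_l$ for the first such $l$. Otherwise put $F(S)=\min(p_i,1/(2\|y/p_S\|))$. We claim that
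\begin{equation}\label{match}
G_k(y)\le\prod_{S\text{ odd}}F(S).
\end{equation}
Pair a blocked $S$ with $T=S\cup\{l\}$. Pair an unblocked $S$ having $\|y/p_S\|<1/(2p_i)$ with $T=S\setminus\{i\}$. In both cases $s(y/p_T)/s(y/p_S)\le F(S)$. For the remaining $S$ we have $1/s(y/p_S)\le F(S)$. In the first case $N_T=N_S/p_l$ is divisible by no prime whose index precedes all of $T$, and $l$ is the first element of $T$. In the second case $N_T=p_iN_S$ is divisible by such a prime, and $p_i$ is the first one. So $T$ determines $S$, and (\ref{match}) follows.

Divide the indices into groups according to the interval $(P/2,P]$, $P$ a power of $2$, which contains $p_i$. A group with $r$ elements has \emph{spacing} $\rho=P/r$. Order the groups by increasing spacing, and order each group uniformly at random. We take the expectation of the logarithm of (\ref{match}).

Fix a group $I$ and a set $S_0$ of indices from later groups. Consider the odd sets $S=S_0\cup J$ with $\emptyset\ne J\subset I$. Put
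$$a=|J|,\qquad d=\#\{l\in I\setminus J:p_l\mid N_S\},\qquad b=r-a-d,$$
$$t_S=\min\big(r,\max(1,2P\|y/p_S\|)\big),\qquad x_S=\log(r/t_S)\in[0,\log r].$$
If a prime from an earlier group divides $N_S$, then $F(S)\le1\le\rho$. Otherwise $S$ is blocked with probability $d/(a+d)$. When it is blocked, $F(S)\le4/P\le4\rho e^{-x_S}$. When it is not, $F(S)\le\rho e^{x_S}$. In all cases
\begin{equation}\label{exp}
\mathbb E\log\frac{F(S)}{4\rho}\le\frac{\max(a-d,0)}{a+d}\,x_S\le\frac4r\big(b+|2a-r|\big)x_S.
\end{equation}
The last step uses $a-d=b+2a-r$ if $a\ge r/4$, and $|2a-r|>r/2$ otherwise.

We have $\sum_J|2a-r|x_S\le2^r\sqrt r\log r$. Next,
$$\sum_Jbx_S=\sum_T\sum_lx_{T\setminus\{l\}},$$
where $T=S\cup\{l\}$ takes at most $2^r$ values, and $l\in T\cap I$ satisfies $p_l\nmid N_{T\setminus\{l\}}$. For fixed $T$ the fractions $N_{T\setminus\{l\}}/p_l$ are reduced, so they are at least $P^{-2}$ apart. If $t_{T\setminus\{l\}}\le t<r$, the fraction lies within $t/P^2$ of $y/p_T$. This can happen for at most $2t+1$ indices $l$. So the inner sum is at most $\int_1^r(2t+1)\,dt/t\le3r$.

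Thus the right side of (\ref{exp}), summed over $J$, is $O(2^r)$. Summing over $S_0$ and $I$ gives $O(2^k)$. Give each index the spacing of its group, and arrange these numbers as $\rho_1\le\ldots\le\rho_k$. Counting odd sets by their first element, we obtain
$$G_k(y)\le e^{O(2^k)}\rho_k\prod_{i=1}^{k-1}\rho_i^{2^{k-1-i}}.$$
For $h\ge i$, at least $h-i+1$ of the primes $p_1,\ldots,p_h$ belong to groups of spacing at least $\rho_i$. These groups have $P<2p_h$, so together they have at most $4p_h/\rho_i$ elements. Since $h-i+1\ge h/i$, we get $\rho_i\le4ip_i^*$. The series $\sum2^{-i}\log4i$ converges, and the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{all}, \ref{star} and \ref{phi}}

\begin{proof}[Proof of Theorem \ref{main}]
For the majorant (\ref{beta}), formulas (\ref{solve}) and (\ref{bk}) give
$$\beta_j=b_jn_jM_je^{O(2^j/p_1^2)}=C_0^{2^j}n_jM_je^{O(1/j+2^j/p_1^2)}.$$
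This yields the upper bound in (\ref{circle}). We apply Lemma \ref{transfer} with $\log Y\ll\log^2k+2^k/p_1^2$. Its second hypothesis follows from (\ref{mon}). The first follows from Lemma \ref{rigid} if $p_1\ge5k$. If $p_1<5k$, it follows from (\ref{crude}), since then $k\log k\ll2^k/p_1^2$. This proves both upper bounds of the theorem.

Now fix $k$ and let $p\to\infty$, $\eta\to0$ in Lemma \ref{constr}. Then $a_i=i-1$ for $i\le k$, and $w_j(\frac{j-1}2+\tau)$ tends to the function (\ref{gamma}). Taking $\tau=0$ and using (\ref{solve}), we get the lower bound in (\ref{circle}).

For $|\tau|\le\tau_0=\frac12\sqrt{k-1}$ and $j=k$, the function (\ref{gamma}) is at least $g_k/2$. So the real function $f(x)=e(-\varphi(n)x/2)\Phi_n(e(x))$ has modulus at least $(\frac12-o(1))b_knM_k$, and hence constant sign, on an interval of length $2\tau_0/n$. Let $\Theta$ be the triangle function of height $1$ on this interval. Since $\sum_a|\hat\Theta(a)|=1$,
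$$A_n\ge\Big|\int_{\mathbb R/\mathbb Z}f(x)\Theta(x)\,dx\Big|\ge\Big(\frac12-o(1)\Big)\tau_0b_kM_k.$$
Therefore $\mathcal B_k\ge\frac14\sqrt{k-1}\,b_k\gg\sqrt k\,C_0^{2^k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
\emph{Existence of $C_*$.} Put
$$D_j=\max_{(B,n_j)=1}\prod_{i=1}^jG_{i-1}(B/p_i),\qquad\ell_j=\frac{\Lambda_j}{n_jM_j},\qquad V_j=\frac{\Lambda_jD_j}{n_jM_{j+1}}.$$
Then $V_{j+1}=\ell_{j+1}V_j\cdot D_{j+1}/(D_j\Lambda_j)$. The last quotient is at most $1$. By (\ref{lift}) it tends to $1$ when $p=p_{j+1}\to\infty$ with $n_j$ fixed.

By (\ref{rec}), the least value of $|\Phi_{n_j}'(\zeta)|$ at a root $\zeta$ is $n_j/(2D_j)$. Expanding $1/\Phi_{n_j}$ in partial fractions, we get for $|z|=1$
$$|\Phi_{n_{j+1}}(z)|\le\frac{2D_j}{n_j}\sum_\zeta\frac{|\Phi_{n_j}(z^p)|}{|z-\zeta|}\ll D_j\Lambda_j(p+\log n_j)\ll pD_j\Lambda_j.$$
Here we used Bernstein's inequality for the root nearest to $z$, and Chebyshev's bound $\log n_j\ll p$. Thus $\ell_{j+1}\ll V_j$ for all choices of primes.

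Conversely, fix $n_j$, let $B$ attain $D_j$, and let $G_j(y)=\Lambda_j$. By a theorem of H. Iwaniec \cite{Iw}, the gaps between integers coprime to $n_j$ are $O(j^2\log^22j)$. Choose $N$ coprime to $n_j$ with $0<N-y\ll j^3$, and let $p\to\infty$ through primes with $pB\equiv N\pmod{n_j}$. Then
$$G_{j+1}(pB+y-N)=\frac{G_j(y)}{G_j(B+(y-N)/p)}\sim\frac{p\Lambda_jD_j}{\pi(N-y)}.$$
So $\ell_{j+1}\gg j^{-3}V_j$ for infinitely many $p$.

Let $\overline V_j$ be the supremum of $V_j$ over all choices of primes. We have $\overline V_1=1$, and we have shown that $\log\overline V_{j+1}=2\log\overline V_j+O(\log2j)$. Hence $\log\overline V_j=2^{j+1}\log C_*+O(\log2j)$ for some $C_*>0$. Consequently both the supremum and the upper limit of $\ell_j$ are $C_*^{2^j}(2j)^{O(1)}$.

Since $A_n/M_k\ge\ell_k$, this gives the required lower bounds. Also $\beta_j=(2j)^cC_*^{2^j}n_jM_j$ is a majorant for some constant $c$. By (\ref{mon}), (\ref{crude}) and $\sum_{i=1}^{j-2}(j-1-i)2^i=2^j-2j$, Lemma \ref{transfer} applies with $\log Y\ll k^2\log k$. This proves the formula for $\epsilon_k$ and Conjecture \ref{con}.

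To locate $C_*$ we put $\gamma_j=\Lambda_j/(n_j\Pi_j(\Lambda))$ and use (\ref{solve}) in the form
\begin{equation}\label{series}
2^{-k}\log\ell_k=2^{-k}\log\gamma_k+\frac14\sum_{j=1}^{k-2}2^{-j}\log\gamma_j.
\end{equation}

\emph{The inequality $C_*>C_0$.} Fix a large prime $p$ and put $z=\pi/(2p)$. Use Lemma \ref{constr} with $t=(j-1)/2$ for $j\le p$, and with $t=1/2$ for $j>p$. In the second case $w_j(t)\ge e^{-O(j^2)}$. In the first case, with $x=j-1$,
$$\log\frac{w_j(t)}{g_j}=x\log\cos z+\log\frac{xz}{\sin xz}\ge x\log\cos z+\frac{x^2z^2}6+\frac{x^4z^4}{180}.$$
The sums $\sum_{x\ge0}2^{-x-1}x^r$ for $r=1,2,4$ are $1,3,75$. So (\ref{bk}) and (\ref{series}) give
$$4\log\frac{C_*}{C_0}\ge\log\cos z+\frac{z^2}2+\frac{5z^4}{12}-O(p^22^{-p})=\frac{z^4}3+O(z^6)>0.$$

\emph{The upper bound when $p_1\ge5$.} In (\ref{W}) the largest $v_i^2$ is at most $(j-1)^2/4+(j-\frac12)|\tau|$, and the $i$-th largest is at most $(j+1-i)^2/4$. Apply the rearrangement inequality and maximize over $\tau$. As $(j-\frac12)^2(j+1)\le j^3$, we get
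$$\log\frac{\gamma_j}{g_j}\le\frac\kappa{25}\cdot\frac{(j-1)^2}4+\Big(\frac\kappa{25}\Big)^2\frac{j^3}8+\frac\kappa{49}\cdot\frac{(j-1)^2}4+\frac\kappa{121}\sum_{i=3}^j\frac{(j+1-i)^2}4.$$
The sum of the right sides with weights $2^{-j}$ is
$$\frac{3\kappa}4\Big(\frac1{25}+\frac1{49}+\frac1{121}\Big)+\frac{13}4\Big(\frac\kappa{25}\Big)^2<0.112.$$
So $\ell_k^{2^{-k}}\le C_0e^{0.028}+o(1)$ uniformly in this case, and $C_0e^{0.028}<0.747$.

\emph{The upper bound when $p_1=3$.} Let $f(x)=4\sin\frac{\pi x}3\sin\frac{\pi(1-x)}3$ on $[0,\frac12]$ and $f(x)=1$ for $x\ge\frac12$. This function is concave and $f(0)=0$, so $pf(x/p)$ is nondecreasing in $p$. Put $U(u)=1/f(|u|/5)\ge1$.

If $3\nmid N$ and $|x|\le\frac12$, then $G_1(N+x)\ge f(|x|)$. So in (\ref{cancel}) a regular index $i\ge2$, taken together with the factor $H_0(y/3p_i)$, contributes $1/(p_iG_1(y/p_i))\le U(u_i)/5$. An irregular index contributes at most $1/5$, and $s(y)\psi_3(u_1)=G_1(y)/3$. The regular $N_i$ with $i\ge2$ are distinct and prime to $3$.

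The resulting bound is even and $3$-periodic in $y$, so we may take $0\le y\le\frac32$. Then only $N_i\in\{\pm1,\pm2\}$ can give $U(u_i)>1$. Moreover $G_1(y)=4s(\frac{1-y}3)s(\frac{2-y}3)$. With $R(u)=U(u)s(u/3)$ we obtain
$$\gamma_2\le\frac4{15}\max_{[0,1]}R,\qquad\gamma_j\le5^{1-j}\max_{[0,3/2]}F,$$
where $F(y)=\frac43R(1-y)R(2-y)U(1+y)U(2+y)$. To three decimal places:
$$\begin{array}{c|ccccccc}
y&0&1/4&1/2&3/4&1&5/4&3/2\\\hline
R(y)&1.443&1.474&1.478&1.454&1.401&&\\
F(y)&2.863&2.867&2.881&2.875&2.820&2.890&2.913
\end{array}$$
The function $\log U$ is convex for $u>0$. On $(0,2]$ we have
$$(\log R)''(u)\ge u^{-2}-(\pi/3)^2s(u/3)^{-2}>-1.22.$$
Between neighbouring nodes, $\log R$ therefore exceeds its larger endpoint value by at most $1.22/128<0.01$, and $\log F$ by less than $0.02$. Hence $R<3/2$ and $F<3$ on the stated intervals. So $\gamma_1=1$, $\gamma_2\le2/5$ and $\gamma_j\le3\cdot5^{1-j}$. Now (\ref{series}) gives $\ell_k^{2^{-k}}\le(6/625)^{1/16}+o(1)$. Since $6/625<0.01<(3/4)^{16}$, we conclude that $C_*<3/4$.
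\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
For $i\le j\le k$ we have $\min_{i\le h\le j}p_h/h\le(k/j)p_i^*$. Lemma \ref{cluster}, applied to each $n_j$, shows that $\beta_j=(ck/j)^{2^j}n_j^*M_j^*$ is a majorant for some constant $c\ge1$. Note that
$$p_i^*\le p_i\le kp_i^*,\qquad\sum_{i=1}^k(k-i+1)2^i\log(ck/i)\ll2^k.$$
By (\ref{crude}) and the starred form of (\ref{mon}), Lemma \ref{transfer} applies with $\log Y\ll2^k$. It gives $nA_n\le e^{O(2^k)}n^*M_k^*$, and $n^*\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phi}]
The numbers $p_i^*$ are nondecreasing. Their exponents in $M_k^*$ are nonincreasing and have sum $2^{k-1}-k$. By Chebyshev's sum inequality $M_k^*\le(n^*)^{2^{k-1}/k-1}$. Since
$$n^*\le n/k!\le\Big(\frac{3e}{2k}\Big)^k\varphi(n),$$
the upper bound follows from Theorem \ref{star}. For the lower bound take the first $k$ odd primes. Then $A_n\ge1$ and $\varphi(n)^{1/k}\le p_k\ll k\log k$.
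\end{proof}

\section{Concluding remarks}

It was conjectured in \cite{BPV} that for each $k$ there is $\epsilon_k'>0$ such that $A_n\ge\epsilon_k'n^{2^{k-1}/k-1}$ for infinitely many $n$ of order $k$. A proof based on Maynard's theorem is given by \'A. Bors\'anyi \cite{Bo}. The paper \cite{B1} ends by asking whether the best $\epsilon_k'$ has the form $(C'+o(1))^{2^k}$ with $C'>0$. Since $\epsilon_k'\le\delta_k$, Theorem \ref{phi} shows that it does not.

Let $\epsilon_k^{inv}$ be the analogue of $\epsilon_k$ for inverse cyclotomic polynomials. The inequality $\epsilon_k^{inv}\le\epsilon_2\ldots\epsilon_{k-1}$ from \cite{B1} and Theorem \ref{all} give $\log\epsilon_k^{inv}\le2^k\log C_*+O(k^3\log k)$.

Two questions are left open. We have no closed form for $C_*$, only the bounds $0.7262<C_*<0.75$. We also do not know the exact order of $\mathcal B_k/C_0^{2^k}$, which Theorem \ref{main} places between $\sqrt k$ and $\exp(O(\log^2k))$.

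\end{document}
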